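\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact results for the collapse threshold of attractive Bose-Einstein condensates \\ with spin-orbit and Rabi couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the joint action of the spin-orbit (SO) and Rabi couplings, $\gamma$ and $\Gamma$, strictly lowers the collapse threshold of the fundamental modes of an attractive binary condensate. The result holds for all nonzero couplings, with or without an axial harmonic trap, both in the full 3D Gross-Pitaevskii system and in its 1D nonpolynomial reduction. For solitons of the latter it gives $|g|N<4/3$. The proof rests on a correlation inequality, which also shows that a coupled mode is taller than an uncoupled one with the same number of atoms. In the 3D waveguide the threshold is of order $(1-\gamma^2/\Gamma+1/\gamma)^{1/2}$ for $\gamma\ge1$ and $\Gamma\ge\gamma^2$. It therefore vanishes as $\gamma^{-1/2}$ along the line where the effective mass diverges.
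\end{abstract}

\maketitle

\section{Introduction}

Raman dressing turns a binary Bose-Einstein condensate (BEC) into a pseudo-spin-$1/2$ gas with spin-orbit (SO) coupling \cite{Lin}. In units set by the frequency $\omega_\perp$ and length $a_\perp$ of the transverse trap, the one-atom Hamiltonian is
\begin{equation}
H=H_0+i\gamma\sigma_z\partial_x-\Gamma\sigma_x,\qquad H_0=-\tfrac12\nabla^2+V, \label{H}
\end{equation}
where $\gamma$ and $\Gamma$ are the SO and Rabi strengths and $V$ is the trap. With a negative scattering length $a$, the gas supports bright solitons \cite{Achilleos}, which exist only up to a critical number of atoms. In the absence of the couplings, numerical solution of the 3D Gross-Pitaevskii equation (GPE) puts this collapse threshold at $N|a|/a_\perp\approx0.676$ \cite{Gammal}. The 1D nonpolynomial Schr\"odinger equation (NPSE) gives $2/3$, that is, $|g|N=4/3$ with $g=2a/a_\perp$ \cite{SPR}. Rigorous results for the uncoupled 3D solitons are given in Refs.~\cite{BBJV,Zhong}.

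Salasnich and Malomed \cite{SM} derived the SO-coupled NPSE and found numerically that the two couplings, acting together, compress the solitons and lower the threshold. Chiquillo confirmed the reduction in further simulations \cite{Chiq1}, but later reported an increase for trapped condensates \cite{Chiq2}. Quasi-2D modes \cite{SCM} and the dynamics of SO-coupled collapse \cite{Mardonov} have also been studied. We know of no proof that fixes the sign of the shift, and of no determination of the shift in the 3D system.

Our aim is to settle the sign for all values of the couplings, in the 3D system as well as in the NPSE, and to find how large the reduction can be. The comparison has to be made at a fixed number of atoms, and a comparison of energies does not provide it. We compare the Fourier transforms of the densities instead. The method uses Ginibre's duplicate variables \cite{Ginibre}, which Miyao \cite{Miyao} adapted to scalar Schr\"odinger operators. The new ingredients are a strict inequality between a particle with SO coupling and one without it, and its use in the nonlinear problem. We also borrow the replacement of a Fourier transform by its modulus \cite{BLS}, and the classical construction of stable solutions below a supersolution \cite{KC}.

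Section II introduces the models and derives the correlation inequality. Section III contains the results for the threshold, Theorems 1 and 2. Conclusions and open questions are collected in Section IV.

\section{Spin-orbit-coupled equations and their fundamental modes}

\subsection{The model}

As in Ref.~\cite{SM}, all interaction constants equal $g<0$. The signs of $\gamma$ and $\Gamma$ are reversed by $x\to-x$ and $\psi_2\to-\psi_2$, so we take $\gamma,\Gamma\ge0$. After rescaling the amplitude, stationary modes obey
\begin{equation}
[H-F(n)]\psi=\mu\psi,\qquad n=|\psi_1|^2+|\psi_2|^2,\qquad M=\int n. \label{stat}
\end{equation}
Two models are treated together, with an axial trap frequency $\lambda\ge0$:
\begin{align*}
\text{GPE:}\quad& d=3,\quad V=\tfrac12(\lambda^2x^2+y^2+z^2),\quad F=n,\quad M=2\pi|g|N;\\
\text{NPSE:}\quad& d=1,\quad V=\tfrac12\lambda^2x^2,\quad F=1-\frac{1-3n/2}{\sqrt{1-n}},\quad M=|g|N.
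\end{align*}
In the NPSE, $\max n<1$ and $F'=(1-3n/4)(1-n)^{-3/2}$. In both models $F=n+\dots$ has nonnegative Taylor coefficients, and $G(n)=\int_0^nF$ is strictly convex. Modes belong to the operator domain $D(H)=\{\psi\in W^{2,2}:V\psi\in L^2\}$.

The energy is $E=\langle\psi,H\psi\rangle-\int G(n)$. A mode is \emph{metastable} if the second variation of $E$ at fixed $M$ is nonnegative:
\begin{equation}
\langle\xi,[H-F(n)-\mu]\xi\rangle\ge2\int F'(n)\,(\mathrm{Re}\,\psi^\dagger\xi)^2\quad\text{whenever }\mathrm{Re}\langle\psi,\xi\rangle=0. \label{meta}
\end{equation}
Write $\hat f(k)=\int e^{-ik\cdot r}f$, and $f\preceq f'$ if $\hat f\le\hat f'$ everywhere. A mode is \emph{fundamental} if $\psi_1,\psi_2\succeq0$. The \emph{collapse threshold} is
\[
M_c(\gamma,\Gamma)=\sup\{M:\text{ a metastable fundamental mode of norm $M$ exists}\},
\]
with $\sup\emptyset=0$, and $M_0=M_c(0,0)$.

Fundamental modes are the ones selected by the usual procedures. Imaginary-time evolution from a Gaussian input preserves $\psi_{1,2}\succeq0$. Further, replacing each $\hat\psi_j$ by $|\hat\psi_j|$ conserves $M$, does not raise $\langle\psi,H\psi\rangle$, and does not lower $\int n^2$. Hence, in the GPE, a least-action soliton can be replaced by a fundamental mode of the same norm. The same is true of an energy minimizer inside a well $\langle\psi,H\psi\rangle<\text{const}$.

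\subsection{The linear problem}

Let $U\in L^2$ be real. Denote the bottoms of the spectra of $H-U$ and $H_0-U$ by $\mathcal E(U)$ and $\mathcal E_0(U)$. We say that $U$ \emph{binds} if the bottom lies below the essential spectrum, which is automatic for $\lambda>0$. The following facts hold for both operators.

(i) In momentum space $V$ is a diffusion operator, the SO term is diagonal, and $U$ acts by convolution. Thus replacing $\hat U$ and $\hat\psi_j$ by their moduli cannot raise the energy. For $U\succeq0$, the energy $\mathcal E(U)$ is nonincreasing in the order $\preceq$, and a ground state, when it exists, can be chosen with $\psi_j\succeq0$.

(ii) Let $U\succeq0$, with $\hat U>0$ near $k=0$, and let $\Gamma>0$ in the spinor case. Then $e^{-t(H-U)}$ improves positivity in momentum space. By the Perron-Frobenius theorem \cite{RS}, an eigenfunction with $\psi_j\succeq0$ is the nondegenerate ground state, and $\hat\psi_j>0$.

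(iii) For $\lambda=0$, a band-bottom state with a real envelope of axial width $\ell$ has energy $\mathcal E(0)+O(\ell^{-2})$. Hence every nonzero $U\ge0$ binds. Put $\kappa(x)=(\sin x/x)^2$ and $n_\ell=\ell^{-3/2}\kappa(x/\ell)$, multiplied by $\kappa(y)\kappa(z)$ if $d=3$. The same trial function gives, for large $\ell$,
\begin{equation}
\mathcal E(n_\ell)\le\mathcal E(0)-c\ell^{-3/2},\qquad\int n_\ell^2=O(\ell^{-2}). \label{trial}
\end{equation}
Also, $\hat n_\ell$ is nonnegative, is $O(\ell^{-1/2})$, and is supported in a fixed compact set.

(iv) If $U_j\succeq0$ converge weakly in $L^2$ to $U$, then $\mathcal E(U_j)\to\mathcal E(U)$. Trial functions give $\limsup\mathcal E(U_j)\le\mathcal E(U)\le\mathcal E(0)$. Suppose that $\mathcal E(U_j)\to\mathcal E_*<\mathcal E(0)$ along a subsequence. The normalized ground states from (i) are bounded in $W^{2,2}$. Their maxima are bounded below, since $\int U_j|\psi|^2\ge\mathcal E(0)-\mathcal E(U_j)$, and they are attained at $r=0$. So a weak limit is a nonzero eigenfunction of $H-U$ with eigenvalue $\mathcal E_*$, and $\mathcal E(U)\le\mathcal E_*$.

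Products preserve the order on functions $\succeq0$, and $0\preceq n\preceq w$ implies $|n|\le w(0)$. Therefore it also implies $0\preceq F(n)\preceq F(w)$, provided that $w(0)<1$ in the NPSE. By (ii) and (iii), a fundamental mode is the ground state in its own potential $F(n)$. It decays exponentially, its density is even under $r\to-r$, and $\hat n>0$ everywhere.

If $\gamma\Gamma=0$, a fundamental mode has the form $\psi_{1,2}=c_{1,2}e^{\pm i\gamma x}\varphi$, where $\varphi$ solves the single-component equation. Thus $M_c=M_0$ when either coupling vanishes.

\subsection{A correlation inequality}

\noindent\textbf{Lemma 1.} \emph{Let $\Gamma>0$, $0\preceq U'\preceq U$ and $\hat U\in L^1$. Let $\psi$ and $\varphi$ be normalized nondegenerate ground states of $H-U$ and $H_0-U'$, with nonnegative Fourier transforms. Then $|\psi|^2\succeq\varphi^2$. If $\gamma>0$ and $\hat U>0$ everywhere, the inequality between the transforms is strict for every $k\ne0$.}

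\smallskip
\emph{Proof.} The product $\Psi=\psi(r_1)\varphi(r_2)$ is the nondegenerate ground state of the sum $\mathcal H$ of the two Hamiltonians. Call its energy $E_2$. Set $r_1=X-Y$ and $r_2=X+Y$, and regard the two spin components of $\Psi$ as kernels $K_\pm(X,Y)$ of Hilbert-Schmidt operators. Since $V$ is quadratic, $V(r_1)+V(r_2)=2V(X)+2V(Y)$. One finds
\begin{align}
(\mathcal HK)_\pm&=h_\pm K_\pm+K_\pm h_\pm-(\mathcal BK)_\pm,\qquad h_\pm=-\tfrac14\nabla^2+2V\pm\tfrac{i\gamma}2\partial_x,\nonumber\\
(\mathcal BK)_\pm&=\Gamma K_\mp+\int\frac{d^dq}{(2\pi)^d}\Big[(\hat U+\hat U')C_qK_\pm C_q+(\hat U-\hat U')S_qK_\pm S_q\Big],\label{B}
\end{align}
where $C_q$ and $S_q$ multiply by $\cos q\cdot X$ and $\sin q\cdot X$.

The bounded map $\mathcal B$ and the map $K_\pm\mapsto e^{-th_\pm}K_\pm e^{-th_\pm}$ both preserve positive semidefiniteness. By the Dyson series, so does $e^{-t\mathcal H}$. The state with both components equal to $e^{-r_1^2-r_2^2}=e^{-2X^2}e^{-2Y^2}$ is positive semidefinite and has a positive overlap with $\Psi$. Applying $e^{-t(\mathcal H-E_2)}$ to it and letting $t\to\infty$ shows that $K_\pm\ge0$. Consequently,
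\begin{equation}
\widehat{|\psi|^2}(k)-\widehat{\varphi^2}(k)=\langle\Psi,(\cos k\cdot r_1-\cos k\cdot r_2)\Psi\rangle=2^{d+1}\sum_\pm\big\|K_\pm^{1/2}S_kK_\pm^{1/2}\big\|_{\rm HS}^2\ge0. \label{sos}
\end{equation}

For strictness it suffices to show that $K_\pm$ are injective. The eigenvalue equation gives
\[
K_\pm=e^{tE_2}e^{-th_\pm}K_\pm e^{-th_\pm}+\int_0^te^{\tau E_2}e^{-\tau h_\pm}(\mathcal BK)_\pm e^{-\tau h_\pm}\,d\tau,
\]
and every term is positive semidefinite. Hence $K_\pm f=0$ implies $K_\pm e^{-th_\pm}f=0$ and $\langle f,(\mathcal BK)_\pm f\rangle=0$. By Eq.~(\ref{B}), the latter gives $K_\mp f=0$ and $K_\pm C_qf=0$ for all $q$.

Thus $K_+$ and $K_-$ have the same null space, and its projector $\Pi$ commutes with $h_+$, $h_-$ and all $C_q$. On the common domain of $h_\pm$, it then commutes with $h_+-h_-=i\gamma\partial_x$, hence with $[\partial_x,C_q]=-q_xS_q$. By continuity in $q$, it commutes with every $e^{iq\cdot X}$, so it is multiplication by an indicator function. It maps a Gaussian into the domain of $h_\pm$, which consists of continuous functions, so the indicator is constant. As $K\neq0$, we get $\Pi=0$. \hfill$\square$

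\smallskip
Let $\rho_0[U]$ be the normalized ground-state density of $H_0-U$. At $\gamma=0$ the lemma says that $\rho_0[U]$ is nondecreasing in the order $\preceq$. This special case is a Griffiths inequality of the known type \cite{Ginibre,Miyao}.

\section{Analytical results}

\subsection{Modes of the uncoupled condensate}

Densities of uncoupled fundamental modes are fixed points of the order-preserving map
\[
\mathcal T_M(n)=M\rho_0[F(n)].
\]
An inequality is enough to produce one.

\smallskip
\noindent\textbf{Lemma 2.} \emph{Let $w$ be real and even, with $\hat w$ continuous, positive, bounded and integrable, and with $w(0)<1$ in the NPSE. If $F(w)$ binds and $\mathcal T_M(w)\preceq w$, then the uncoupled equation has a metastable fundamental mode of norm $M$ with density $n\preceq w$.}

\smallskip
\emph{Proof.} On the set $\mathcal I=\{0\preceq n\preceq w\}$, which is weakly compact in $L^2$, minimize
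\[
J(n)=M\mathcal E_0(F(n))+\int[nF(n)-G(n)].
\]
Weak convergence in $\mathcal I$ implies pointwise convergence, and hence weak convergence of $F(n)$. The integrand is nonnegative by convexity of $G$. Property (iv) and Fatou's lemma therefore give a minimizer $n$. For $\lambda=0$, the functions $n_\ell$ belong to $\mathcal I$ at large $\ell$, and Eq.~(\ref{trial}) gives $J(n)<M\mathcal E_0(0)$. So $F(n)$ binds.

Let $\varphi>0$ be its ground state, of norm $M$, and put $n'=\varphi^2$. By Lemma 1, $0\preceq n'\preceq\mathcal T_M(w)\preceq w$. Using $\varphi$ as a trial function gives
\[
J(n')\le J(n)-\int[G(n')-G(n)-F(n)(n'-n)].
\]
Strict convexity forces $n'=n$. Thus $\varphi$ is a fundamental mode.

It remains to check Eq.~(\ref{meta}). As $L=H_0-F(n)-\mu\ge0$, only real perturbations $\xi\perp\varphi$ of the occupied component matter. For them we need $\langle\xi,L_+\xi\rangle\ge0$, where $L_+=L-2nF'(n)$.

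\emph{Even perturbations.} Let $R$ be the inverse of $L$ on $\varphi^\perp$, extended by zero. The derivative of $\mathcal T_M$ at $n$ is
\[
\mathcal T'\eta=2\varphi R(\varphi F'\eta).
\]
It is compact, and is symmetric and nonnegative for the scalar product $\int F'\eta_1\eta_2$. By Lemma 1 it preserves the cone $\eta\succeq0$, which spans the real even functions. By the Krein-Rutman theorem, its top eigenvalue on these functions has an eigenvector in the cone.

If $0\preceq\eta\preceq Cn$, then $n-t\eta\in\mathcal I$ for small $t>0$, and second-order perturbation theory gives
\[
0\le J(n-t\eta)-J(n)=\tfrac12t^2\int F'\eta\,(\eta-\mathcal T'\eta)+o(t^2).
\]
Such $\eta$ are dense in the cone, because $\hat n>0$. Hence $\mathcal T'\le1$ on even functions. For even $\xi\perp\varphi$ and $\eta=\varphi\xi$, the Cauchy-Schwarz inequality then gives
\[
\Big(\int F'\eta^2\Big)^2\le\langle\varphi F'\eta,R\varphi F'\eta\rangle\langle\xi,L\xi\rangle\le\tfrac12\langle\xi,L\xi\rangle\int F'\eta^2,
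\]
which is the required inequality.

\emph{Odd perturbations.} By the moving-plane method \cite{GNN}, the positive decaying solution $\varphi$ is even and strictly decreasing in each $|x_j|$. The method applies because $V$ is even and nondecreasing in each $|x_j|$ and $H_0-\mu$ is strictly positive; for the 3D waveguide see also Theorem A in Ref.~\cite{Zhong}. On the half-space $x_j>0$, the positive function $-\partial_j\varphi$ obeys $L_+(-\partial_j\varphi)=(\partial_jV)\varphi\ge0$. So $L_+\ge0$ on functions odd in $x_j$. These sectors exhaust the functions odd under $r\to-r$. \hfill$\square$

\subsection{Reduction of the collapse threshold}

We first show that a positive threshold is attained.

\smallskip
\noindent\textbf{Lemma 3.} \emph{Fix $\gamma,\Gamma,\lambda$ and $m>0$. The metastable fundamental modes with $M\ge m$ form a compact set in $D(H)$.}

\smallskip
\emph{Proof.} For a real function $\chi$, Eq.~(\ref{stat}) gives $\langle\chi\psi,[H-F-\mu]\chi\psi\rangle=\frac12\int|\nabla\chi|^2n$. Hence Eq.~(\ref{meta}) implies
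\begin{equation}
\int F'n^2\chi^2\le\tfrac14\int|\nabla\chi|^2n\quad\text{if }\int\chi n=0;\qquad\text{in particular, }\int F'n^2x_j^2\le\frac M4. \label{chi}
\end{equation}

\emph{GPE.} Equation (\ref{chi}) yields
\begin{equation}
\langle x_j\psi,(H-\mu)x_j\psi\rangle=\frac M2+\int x_j^2n^2\le\frac{3M}4. \label{moment}
\end{equation}
Since $\mu\le\mathcal E(0)$, we have $H-\mu\ge V-C$. Summing Eq.~(\ref{moment}) over $j$ with the weights that build $V$ gives $\int(V^2-CV)n\le C'M$. Thus $W=\int Vn$ is at most a constant times $M$.

Under the dilation $\psi\to\beta^{3/2}\psi(\beta r)$ the energy becomes
\[
\beta^2T+\beta S+\beta^{-2}W-\tfrac12\beta^3P+\text{const},
\]
where $T=\frac12\int|\nabla\psi|^2$, $P=\int n^2$, and the SO energy obeys $|S|\le\gamma\sqrt{2TM}$. At $\beta=1$ the first derivative vanishes and the second is nonnegative:
\[
2T+S-2W-\tfrac32P=0,\qquad2T+6W-3P\ge0.
\]
Hence $T\le5W+|S|$, and $T/M$, $P/M$ and $\mu$ are bounded.

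Next define
\[
s=\frac1M\int(y^2+z^2)n,\qquad u=\frac1M\int n^2,\qquad v=\frac1M\int x^2n^2.
\]
At least half of the norm lies in $y^2+z^2\le2s$. The Cauchy-Schwarz inequality on that cylinder, with weight $\ell^2+x^2$, gives $M^2/4\le(2\pi s)(\pi/\ell)M(\ell^2u+v)$. Taking $\ell^2=v/u$, we get
\begin{equation}
M\le16\pi^2s\sqrt{uv}. \label{carlson}
\end{equation}
So $M$ is bounded. Finally, by Eq.~(\ref{chi}), the norm in the region $|x|>\ell$, $y^2+z^2<r_0^2$ is at most $(\pi r_0^2M/2\ell)^{1/2}$. With the bound on $s$, this shows that no norm escapes to infinity.

\emph{NPSE.} By Eq.~(\ref{chi}), the norm in $|x|>\ell$ is at most $(M/2\ell)^{1/2}$. As $n<1$, this also bounds $M$. Let $\ell=M/8$, and let $\theta$ equal 1 for $|x|\le\ell$, vanish for $|x|\ge2\ell$, and be linear in between. Its mean with respect to $n/M$ is at most $1/2$. Use $\chi=\theta$ minus this mean for $|x|\le\ell$, and $\chi=x$ outside, to obtain
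\[
\int F'n^2\le\frac2\ell+\frac M{4\ell^2}.
\]
Since $F\le nF'$, Eq.~(\ref{stat}) now bounds $\mu$ and $\langle\psi,H\psi\rangle$. It also bounds $\psi''$ in $L^1(-1,1)$, so $n$ is uniformly Lipschitz near $x=0$. If $1-n(0)$ is small, it follows that $\int F'n^2\ge c[1-n(0)]^{-1/2}$. Thus $\max n=n(0)$ stays away from 1.

In both models, a sequence of modes is therefore bounded in $W^{2,2}$ and has a subsequence converging in $L^2$ and uniformly. By Eq.~(\ref{stat}) it converges in $D(H)$. Positivity of the transforms and Eq.~(\ref{meta}) pass to the limit. \hfill$\square$

\smallskip
\noindent\textbf{Theorem 1.} \emph{Let $\gamma\Gamma\ne0$ and $\lambda\ge0$, in either model.}

\emph{(a) Every fundamental mode, stable or not, has $M<M_0$. There is an uncoupled metastable mode of the same norm whose density $n_0$ obeys $\hat n(k)>\hat n_0(k)$ for all $k\ne0$. In particular, $n(0)>n_0(0)$ and $\int x^2n\le\int x^2n_0$.}

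\emph{(b) $M_c(\gamma,\Gamma)<M_0<\infty$.}

\emph{(c) In the NPSE with $\lambda=0$, $M_0=4/3$.}

\smallskip
\emph{Proof.} (a) Let $n$ be the density of a coupled fundamental mode. Lemma 1, with $U=U'=F(n)$, gives
\begin{equation}
\widehat{\mathcal T_M(n)}(k)<\hat n(k)\quad\text{for }k\ne0, \label{strict}
\end{equation}
with equality at $k=0$. Lemma 2, with $w=n$, supplies $n_0=\mathcal T_M(n_0)\preceq\mathcal T_M(n)$. This proves the comparison of the profiles.

To get $M<M_0$, we show that the uncoupled mode survives at a larger norm. Define the positive function $\zeta\in W^{2,2}$ by $\hat\zeta=(1+k^2)^{-2}$, and put $w_\delta=n+\delta\zeta$. Then $F(w_\delta)$ is smooth in $\delta$ with values in $W^{2,2}$, and such functions are bounded multipliers on $D(H_0)$. By perturbation theory, the ground state of $H_0-F(w_\delta)$ is smooth in $\delta$ with values in $D(H_0)$. Its eigenvalue equation improves this to $D(H_0^2)\subset W^{4,2}$.

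Hence $m_\delta=\mathcal T_M(w_\delta)$ is smooth in $\delta$ with values in $W^{4,1}$. It follows that, uniformly in $k$,
\begin{equation}
\hat m_\delta\le C\hat\zeta,\qquad\hat m_\delta=\hat m_0+\delta\,\hat\zeta\,[\Theta(k)+o(1)]. \label{expand}
\end{equation}
Here $\Theta$ is continuous and vanishes at infinity, by the Riemann-Lebesgue lemma. Also $\Theta(0)=0$, because the norm is fixed. The set $\{\Theta\ge1/2\}$ is thus compact and avoids $k=0$, so Eq.~(\ref{strict}) gives a uniform gap on it.

For small $\delta>0$ we conclude that $\hat m_\delta\le\hat n+\frac34\delta\hat\zeta$ everywhere. With the first bound in Eq.~(\ref{expand}), this gives
\[
\mathcal T_{M'}(w_\delta)\preceq w_\delta,\qquad M'=\Big(1+\frac\delta{4C}\Big)M.
\]
By Lemma 2, $M_0\ge M'>M$.

(b) Lemma 3 gives $M_0<\infty$. The same regularity argument shows that $\mathcal T_M(\zeta)\preceq\zeta$ for small $M$, so $M_0>0$ by Lemma 2. If $M_c>0$, it is attained by Lemma 3, and (a) applies to the mode that attains it.

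(c) The uncoupled NPSE solitons form a single family \cite{SPR}, with
\[
M=\tfrac{2\sqrt2}3(3+2\mu)\sqrt{-\mu},\qquad-1<\mu<0.
\]
The only critical value of this function is $4/3$. By Lemmas 2 and 3, there is a mode of norm $M_0$ with $\mathcal T'\le1$ on even functions.

Suppose the top eigenvalue were below 1. For $M'$ slightly above $M_0$, the iterates of $\mathcal T_{M'}$ starting from this mode would converge in $W^{1,2}$ while staying in the cone. Lemma 2 would then give a metastable mode of norm $M'$, which is impossible. So $\mathcal T'\eta=\eta$ for some even $\eta\neq0$.

The even function $\xi=R(\varphi F'\eta)$ is orthogonal to $\varphi$, and $L_+\xi$ is a multiple of $\varphi$. The kernel of $L_+$ is spanned by the odd function $\varphi'$, and $L_+\partial_\mu\varphi=\varphi$. Hence $\xi\propto\partial_\mu\varphi$, so $dM/d\mu=0$ and $M_0=4/3$. \hfill$\square$

\subsection{Three-dimensional solitons at strong coupling}

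We now estimate the size of the reduction in the GPE with $\lambda=0$. Put $p=-i\partial_x$, so that the axial Hamiltonian is $H_x=p^2/2-\gamma p\sigma_z-\Gamma\sigma_x$. Let $\epsilon(k)$ be its lower band, measured from the minimum. For $b=\gamma^2/\Gamma\le1$,
\begin{equation}
\epsilon(k)=\frac{k^2}2+\Gamma-\sqrt{\Gamma^2+\gamma^2k^2}\ \ge\ \max\Big\{\frac{1-b}2k^2,\ \frac12\big(\sqrt{\gamma^2+k^2}-\gamma\big)^2\Big\}. \label{band}
\end{equation}
The second bound holds because $\epsilon$ increases with $\Gamma$. The effective mass, $(1-b)^{-1}$, diverges at $\Gamma=\gamma^2$ \cite{LPS}.

\smallskip
\noindent\textbf{Theorem 2.} \emph{For the GPE with $\lambda=0$, $M_c>0$ for all couplings. There are absolute constants $c,C>0$ such that, for $\gamma\ge1$ and $\Gamma\ge\gamma^2$,}
\begin{equation}
c\,\Big(1-\frac{\gamma^2}\Gamma+\frac1\gamma\Big)^{1/2}\le M_c(\gamma,\Gamma)\le C\,\Big(1-\frac{\gamma^2}\Gamma+\frac1\gamma\Big)^{1/2}. \label{law}
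\end{equation}

\emph{Proof of the lower bound.} Let $I=(2\pi)^{-1}\int dk/[1+\epsilon(k)]$. For a normalized $\psi$, put $q=\langle\psi,H\psi\rangle-\mathcal E(0)$. The Cauchy-Schwarz inequality in $k$ gives $\sup_x\int|\psi|^2dy\,dz\le I(1+q)$. Also $\int|\nabla_\perp\psi|^2\le2(1+q)$. The planar inequality $\int f^4\le\frac12\int f^2\int|\nabla f|^2$ then gives $\int|\psi|^4\le I(1+q)^2$. Therefore $\mathcal E(U)\ge\mathcal E(0)-1$ on the ball $\int U^2\le1/I$.

Let $M\le1/(2I)$, and minimize $\mathcal J(U)=M\mathcal E(U)+\frac12\int U^2$ on this ball. By (i) and (iv) there is a minimizer $U\succeq0$. On the boundary $\mathcal J\ge M\mathcal E(0)$, whereas the minimum is below $M\mathcal E(0)$ by Eq.~(\ref{trial}). So $U$ is an interior point, and it binds.

Take a ground state $\psi$ of norm $M$ with $\psi_j\succeq0$. The function $U'\mapsto\langle\psi,(H-U')\psi\rangle+\frac12\int U'^2$ lies above $\mathcal J$ and touches it at $U$. It is thus minimized at $U$, which gives $U=|\psi|^2$. For nearby $\psi'$ of the same norm,
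\[
E(\psi')\ge\mathcal J(|\psi'|^2)\ge\mathcal J(U)=E(\psi).
\]
So $\psi$ is metastable, and $M_c\ge1/(2I)>0$. For $\gamma\ge1$, Eq.~(\ref{band}) gives $I\le C\min\{(1-b)^{-1/2},\gamma^{1/2}\}$, as required.

\emph{Proof of the upper bound.} Take a metastable fundamental mode, and let $\langle\cdot\rangle$ denote averages per unit norm. In addition to $s,u,v$, introduce
\[
\omega=1-\Gamma-\mu>0,\qquad e=\langle H_x\rangle+\Gamma\ge0,\qquad D=\gamma\langle p\sigma_z\rangle.
\]
Multiplying Eq.~(\ref{stat}) by $\psi^\dagger$, and using stationarity of $E$ under transverse and axial dilations, we obtain
\begin{equation}
s-1+e+\omega=\frac u2,\qquad\langle p^2\rangle-D=\frac u2. \label{virial}
\end{equation}

Let $\psi_-$ be the part of $\psi$ with $\sigma_x=-1$. Its norm is $M(1-\langle\sigma_x\rangle)/2$. Projecting Eq.~(\ref{stat}) on it gives
\[
\langle\psi_-,(H_0-n-\mu+\Gamma)\psi_-\rangle=MD/2.
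\]
Since $\mu$ is the bottom of the spectrum of $H-n$, the trial function $\sigma_z\psi_-$ gives $\langle\psi_-,(H_0-n-\mu-\Gamma)\psi_-\rangle\ge0$. Subtracting,
\begin{equation}
D\ge2\Gamma(1-\langle\sigma_x\rangle). \label{D}
\end{equation}
Hence $2e=\langle p^2\rangle-2D+2\Gamma(1-\langle\sigma_x\rangle)\le u/2$. By Eq.~(\ref{virial}), $u\le4(s-1+\omega)$.

Next, $H-\mu\ge\frac12(y^2+z^2)-1+\omega$. Summing Eq.~(\ref{moment}) over $y$ and $z$ gives $s^2/2+(\omega-1)s\le3/2$. It follows that
\begin{equation}
s\le3,\qquad su\le6+2s^2\le24. \label{su}
\end{equation}
For $\nu=\sqrt{\gamma^2+p^2}-\gamma$, Eq.~(\ref{band}) gives $\langle\nu^2\rangle\le2e\le u/2$. As $p^2=\nu^2+2\gamma\nu$, Eq.~(\ref{virial}) implies $D\le\gamma\sqrt{2u}$.

Now apply Eq.~(\ref{meta}) to $\xi=A\psi$, where $A=x+(\gamma/2\Gamma)\sigma_y$. This perturbation is admissible, because $n$ is even and $\hat\psi$ is real. A direct calculation gives
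\[
\tfrac12[A,[H,A]]=\tfrac12(1-b\sigma_x)+\frac{b\gamma}{2\Gamma}\,p\sigma_z.
\]
By Eq.~(\ref{D}), the left side of Eq.~(\ref{meta}), divided by $M$, is at most $(1-b)/2+3D/(4\gamma^2)$. The right side, divided by $M$, is
\[
\frac2M\int\Big(xn+\frac\gamma{2\Gamma}\psi^\dagger\sigma_y\psi\Big)^2\ge v-\frac u{2\gamma^2}.
\]
Therefore
\[
v\le\frac{1-b}2+\frac{3\sqrt{2u}}{4\gamma}+\frac u{2\gamma^2}.
\]
Insert this into Eq.~(\ref{carlson}). By Eq.~(\ref{su}), the quantities $s^2u$, $s^2u^{3/2}$ and $s^2u^2$ are bounded by absolute constants. Hence $M^2\le C(1-b+1/\gamma)$. \hfill$\square$

\section{Conclusion}

The lowering of the collapse threshold observed in the NPSE simulations of Ref.~\cite{SM} is an exact property of the fundamental modes. It holds for all nonzero SO and Rabi couplings, in any axial harmonic trap, and in the 3D system without dimensional reduction. The threshold equals its uncoupled value if and only if $\gamma\Gamma=0$. In particular, for these modes the couplings cannot raise the threshold above that of the uncoupled condensate in the same trap. The compression of the solitons follows from the same inequality. The reduction can be arbitrarily strong: at $\Gamma=\gamma^2$ the critical number of atoms in the 3D waveguide is of order $a_\perp/(|a|\sqrt\gamma)$.

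As in Ref.~\cite{SM}, collapse here means the disappearance of stationary modes, and we have not studied its dynamics. Modes that are not fundamental, such as multi-soliton complexes, are not covered. It remains open whether every local energy minimizer is fundamental up to symmetries. Other open problems are the sharp constants in Eq.~(\ref{law}) and a matching upper bound in the stripe regime $\Gamma<\gamma^2$, where only Theorem 1 and the bound $M_c\ge1/(2I)$ have been established.

\end{document}
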